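\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\sN}{\mathscr N}
\newcommand{\fo}{\mathfrak o}
\newcommand{\tB}{\widetilde B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
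\newcommand{\bx}{\mathbf x}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}

\title[Partial $F$-invariants via Laurent supports]
{Partial $F$-invariants and pole orders via Laurent supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Fujita and Murakami showed that the partial $F$-invariant of a cluster
algebra obeys an explicit mutation rule and computes pole orders of normalized
$R$-matrices, and they used it to settle a conjecture of Reading. We give short,
mutually independent proofs of these three theorems. The main new step is a
direct proof that the $\Lambda$-invariants against a fixed simple module satisfy
the tropical exchange relation: otherwise a finite set would meet arbitrarily
distant translates of itself. As a result, the formula for pole orders needs
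$g$-vectors in one seed only.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster algebras and their invariants}
The generators of a cluster algebra \cite{FZ02} come in families called clusters,
which are linked by mutation and indexed by the vertices of an $n$-regular tree
$\TT_n$. To measure how far two elements are from being monomials in one cluster,
Cao \cite{Cao23} introduced the $F$-invariant. It is a sum of two terms, the
partial $F$-invariants, which were studied by Cao, Fujita and Murakami
\cite{CFM26}. The aim of this paper is to simplify the proofs of their main
theorems.

\subsection{Partial $F$-invariant}
A \emph{good element} $u$, such as a cluster monomial, has an extended $g$-vector
$\bg_u^t\in\ZZ^m$ and an $F$-polynomial $F_u^t$ at each vertex $t$
(Definition \ref{def:pointed}). Let $S=\mathrm{diag}(s_1,\dots,s_n)$ be a
skew-symmetrizer, and let $F[\br]$ be the maximum of $\bv^T\br$ over the exponents
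$\bv$ occurring in a polynomial $F$. The \emph{partial $F$-invariant} of $(u,u')$
at $t$ is $F_u^t[S(\bg_{u'}^t)^\circ]$, where ${}^\circ$ keeps the first $n$
coordinates. The first result is \cite[Theorem 1.1]{CFM26}.

\begin{theorem}[Theorem \ref{thm:mut}]\label{intro:mut}
Let $u,u'$ be good elements of a cluster algebra of full rank.
\begin{itemize}
\item[(i)] If $t$ and $t'$ are joined by an edge labeled $k$, then
\begin{equation}\label{eq:mut}
F_u^{t'}[S(\bg_{u'}^{t'})^\circ]-F_u^t[S(\bg_{u'}^t)^\circ]
=s_k\bigl([-g_{k;u}^{t'}]_+[-g_{k;u'}^{t}]_+-[-g_{k;u}^t]_+[-g_{k;u'}^{t'}]_+\bigr).
\end{equation}
\item[(ii)] The sum $F_u^t[S(\bg_{u'}^t)^\circ]+F_{u'}^t[S(\bg_u^t)^\circ]$ is
the same for all $t$.
\end{itemize}
\end{theorem}

The second is \cite[Theorem 1.3]{CFM26}, which contains Reading's conjecture
\cite[Conjecture 8.21]{Rea14}.

\begin{theorem}[Theorem \ref{thm:reading}]\label{intro:reading}
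The product of two cluster monomials $u,u'$ is a cluster monomial exactly when
$g_{k;u}^t\,g_{k;u'}^t\ge0$ for all $t\in\TT_n$ and $k\in[1,n]$.
\end{theorem}

\subsection{Partial $F$-invariant and pole orders}
For simple modules $M,N$ over a quantum affine algebra, let $\fo(M,N)$ be the
order of the pole at $z=1$ of their normalized $R$-matrix. The
$\Lambda$-invariant of Kashiwara--Kim--Oh--Park \cite{KKOP20} splits as
$\Lambda=\sN+2\fo$ with $\sN$ skew-symmetric. Our principal concern is the
following result, \cite[Theorems 1.5 and 5.17]{CFM26}; the terminology is
recalled in Section \ref{sec:pole}.

\begin{theorem}[Theorem \ref{thm:pole}]\label{intro:pole}
Let $\varphi\colon K_0(\cC)\to\cA$ be a $\mathsf\Lambda$-monoidal
categorification, and let $M,N\in\cC$ be simple modules whose classes are good.
Suppose that a monoidal cluster $(M_{i;w})_i$ satisfies
$\fo(M_{i;w},M)=\fo(M_{i;w},N)=0$ for all $i$. Then:
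\begin{itemize}
\item[(i)] $\sN(M,N)=(\bg_M^w)^T\Lambda_w\,\bg_N^w$;
\item[(ii)] $\fo(M,N)\ge F_M^w[(\bg_N^w)^\circ]$, with equality if $M$ or $N$ is
reachable.
\end{itemize}
\end{theorem}

\subsection{Comparison with earlier proofs}
The difficult part of Theorem \ref{intro:pole} is the equality in (ii). In
\cite{CFM26} it is imported from \cite[Theorem 5.16]{Cao23}, which identifies
$\Lambda$ with Cao's tropical invariant. That route uses the simple heads of
tensor products and the mutation invariance of the tropical invariant. It also
requires the $g$-vectors of the modules to exist in every seed and to mutate
tropically. In applications this hypothesis has to be verified separately, by
adapting the work of Kashiwara--Kim \cite{KK19}.

We use none of these ingredients. They are replaced by Proposition
\ref{prop:key}, which says that in two situations an $R$-matrix cannot be
strictly triangular with respect to a composition series. In both, one iterates
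the $R$-matrix and reaches a contradiction. The only $g$-vectors that occur are
those at $w$.

Some parts of our argument are not new. Clearing denominators in a monoidal
cluster is due to Hernandez--Leclerc \cite{HL10}. The resulting inequality is
proved as in \cite[Theorem 5.12]{CFM26}; see also \cite{Sak26}. The computation
on highest weight vectors adapts \cite[Lemma 5.15]{CFM26}. Our proof gives
equality in (ii) for every real $N$; according to \cite[Remark 5.14]{CFM26}, this
case also follows from a recent argument of Kashiwara--Kim--Oh--Park. To our
knowledge, the proof of Proposition \ref{prop:key}(b), which handles reachable
$M$, is new.

Theorem \ref{intro:mut} is obtained in \cite{CFM26} by comparing the tropical
points of two $Y$-patterns and applying a semifield homomorphism, which needs
positivity. We instead maximize one linear form on the support of $u$, so
positivity plays no role. Slicing a Laurent polynomial along a mutation direction
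is a familiar device, \emph{cf.}\ \cite{BFZ05,FL26}, and Sakamoto \cite{Sak26}
has also considered these invariants without positivity.

Theorem \ref{intro:reading} is deduced in \cite{CFM26} from Theorem
\ref{intro:mut} and the vanishing criterion \cite[Theorem 4.19]{Cao23}. We need
neither. The theorem follows at once from the existence of $g$-pairs, due to
Cao--Li \cite{CL20} and Cao \cite{Cao21}, which we derive from sign-coherence in
a few lines. The remaining results of \cite{CFM26}, on $E$-invariants,
$q$-characters and Kirillov--Reshetikhin modules, are not revisited.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation. Theorems \ref{intro:mut} and
\ref{intro:reading} are proved in Section \ref{sec:mut}. Theorem
\ref{intro:pole} is proved in Section \ref{sec:pole}, which does not depend on
Section \ref{sec:mut}.

\subsection*{Conventions and notation}
We put $[1,n]=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$, applied entrywise to vectors.
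Vectors are columns, and $\be_i$ is a standard basis vector. Frozen variables are
not inverted.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds and mutations}
Let $\cA$ be a cluster algebra with seeds $(\bx_t,\tB_t)$, $t\in\TT_n$. Here
$\bx_t=(x_{1;t},\dots,x_{m;t})$, and $\tB_t$ is an $m\times n$ integer matrix
whose upper square block $B_t$ makes $SB_t$ skew-symmetric. We write
$t'=\mu_k(t)$ if $t$ and $t'$ are joined by an edge labeled $k$.

For such a pair $(t,t')$, write $\tB_t=(b_{ij})$ and let
\begin{itemize}
\item $\bb$ be the $k$-th column of $\tB_t$;
\item $E$ be $I_m$ with its $k$-th column replaced by $-\be_k+[-\bb]_+$;
\item $D$ be $I_n$ with its $k$-th row replaced by
$-\be_k^T+([b_{k1}]_+,\dots,[b_{kn}]_+)$.
\end{itemize}
Since $b_{kk}=0$, we have $E^2=I_m$ and $E\bb=\bb$. Mutation keeps $x_{i;t}$ for
$i\ne k$, and
\begin{equation}\label{eq:seed}
x_{k;t}\,x_{k;t'}=\bx_t^{[\bb]_+}+\bx_t^{[-\bb]_+},\qquad \tB_{t'}=E\tB_tD;
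\end{equation}
see \cite[(3.2)]{BFZ05} for this form of matrix mutation. So all $\tB_t$ have the
same rank, and $\cA$ has \emph{full rank} if this rank is $n$. In that case
$\bb\neq0$.

\subsection{Supports and pointed elements}
Each non-zero $u\in\cA$ is a Laurent polynomial over $\ZZ$ in each cluster
$\bx_t$ \cite{FZ02}. Let $\supp_t u\subset\ZZ^m$ be its set of exponents, and put
\[
u[\ba]_t\coloneqq\max\{\ba^T\bp\mid \bp\in\supp_t u\}\qquad(\ba\in\mathbb Q^m).
\]
The function $u\mapsto u[\ba]_t$ turns products into sums. On Laurent polynomials
with non-negative coefficients it also turns sums into maxima.

\begin{definition}\label{def:pointed}
Let $\cA$ have full rank. An element $u$ is \emph{pointed at $t$} if
\[
u=\bx_t^{\bg_u^t}\,F_u^t(\bx_t^{\tB_t\be_1},\dots,\bx_t^{\tB_t\be_n})
\]
for a vector $\bg_u^t=(g_{i;u}^t)_i\in\ZZ^m$ and an integer polynomial $F_u^t$
with constant term $1$. It is \emph{compatibly pointed} if it is pointed at every
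vertex and
\begin{equation}\label{eq:g}
\bg_u^{t'}=E\bg_u^t+[g_{k;u}^t]_+\bb\qquad\text{whenever }t'=\mu_k(t).
\end{equation}
It is \emph{good} if, moreover, its Laurent coefficients are non-negative in
every cluster.
\end{definition}

If $u$ is pointed at $t$, then $\supp_tu$ consists of the vectors
$\bg_u^t+\tB_t\bv$ with $\bv$ an exponent of $F_u^t$. Hence
\begin{equation}\label{eq:support}
u[\ba]_t=\ba^T\bg_u^t+F_u^t[\tB_t^T\ba].
\end{equation}

\section{Mutation formula and Reading's conjecture}\label{sec:mut}

\subsection{Mutation of the partial $F$-invariant}
In this subsection $\cA$ has full rank and $t'=\mu_k(t)$.

\begin{lemma}\label{lem:slice}
If $0\neq u\in\cA$ and $\ba^T\bb\le0$, then $u[\ba]_t=u[E^T\ba]_{t'}$.
\end{lemma}

\begin{proof}
Put $y=\bx_t^{\bb}=\bx_{t'}^{\bb}$. Group the terms of the expansion of $u$ at
$t'$ by cosets of $\ZZ\bb$. Each non-zero group is $\bx_{t'}^{\bp}P(y)$ for a
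polynomial $P$ with $P(0)\ne0$. By \eqref{eq:seed},
\[
\bx_{t'}^{\bp}P(y)=\bx_t^{E\bp}(1+y)^{p_k}P(y).
\]
The matrix $E$ permutes the cosets, and monomials from different cosets are
linearly independent over $\mathbb Q(y)$. So the right-hand sides are the groups
of the expansion at $t$. In particular, $(1+y)^{p_k}P(y)$ is again a polynomial
with non-zero constant term. As $\ba^TE\bb=\ba^T\bb\le0$, in both expansions the
maximum over the group is attained at the constant term, where it equals
$\ba^TE\bp$.
\end{proof}

\begin{theorem}\label{thm:mut}
Both assertions of Theorem \ref{intro:mut} hold for all compatibly pointed
elements $u,u'$.
\end{theorem}

\begin{proof}
Write $\bg,\bg'$ for the extended $g$-vectors of $u$ at $t,t'$, and $\bh,\bh'$
for those of $u'$. Interchanging $t$ and $t'$ negates $h_k$ and both sides of
\eqref{eq:mut}, so we may assume $h_k\le0$. Then $\bh'=E\bh$. Since
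$s_j[-b_{jk}]_+=s_k[b_{kj}]_+$, this gives $S(\bh')^\circ=D^TS\bh^\circ$.

By full rank there is $\ba\in\mathbb Q^m$ with $\tB_t^T\ba=S\bh^\circ$. It
satisfies $\ba^T\bb=s_kh_k\le0$ and
$\tB_{t'}^TE^T\ba=D^T\tB_t^T\ba=S(\bh')^\circ$. Lemma \ref{lem:slice} and
\eqref{eq:support} now give
\[
\ba^T\bg+F_u^t[S\bh^\circ]=\ba^TE\bg'+F_u^{t'}[S(\bh')^\circ].
\]
As $E\bg'=\bg+[g_k]_+\bb$, the left-hand side of \eqref{eq:mut} equals
$-s_kh_k[g_k]_+$. So does the right-hand side, because $g'_k=-g_k$ and
$h'_k=-h_k\ge0$. This proves (i). The right-hand side of \eqref{eq:mut} is
antisymmetric in $u$ and $u'$, which proves (ii).
\end{proof}

\subsection{Reading's conjecture}
As in \cite[\S3.3]{CFM26}, we take trivial coefficients here, so $m=n$ and full
rank is not assumed. Cluster monomials have $g$-vectors $\bg_u^t\in\ZZ^n$,
defined through principal coefficients \cite{FZ07}. They are additive on
monomials in one cluster, and $\bg^t_{x_{i;t}}=\be_i$. Let $G_s^t$ be the matrix
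with columns $\bg^t_{x_{1;s}},\dots,\bg^t_{x_{n;s}}$. We use the following basic
properties, conjectured in \cite{FZ07} and established in \cite{GHKK18}:
\begin{itemize}
\item the $g$-vectors obey \eqref{eq:g};
\item each $G_s^t$ is invertible, and each of its rows is non-negative or
non-positive;
\item distinct cluster monomials have distinct $g$-vectors at any given vertex.
\end{itemize}

\begin{lemma}[\emph{cf.}\ \cite{CL20,Cao21}]\label{lem:gpair}
Let $w,s\in\TT_n$ and $J\subset[1,n]$. There is a vertex $t$, reached from $w$ by
mutations in directions outside $J$, such that every row of $G_s^t$ with index
outside $J$ is non-negative.
\end{lemma}

\begin{proof}
For $s=w$ take $t=w$. Suppose that $t$ works for $s$, and let $s'=\mu_j(s)$. The
matrices $G_{s'}^t$ and $G_s^t$ differ only in column $j$. Call a row \emph{thin}
if it vanishes off that column. By invertibility, at most one row of $G_{s'}^t$
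is thin. Every non-thin row with index outside $J$ has a positive entry off
column $j$, and is therefore non-negative.

So $t$ works for $s'$, unless there is a thin row with index $k\notin J$ and a
negative entry. In that case replace $t$ by $\mu_k(t)$. By \eqref{eq:g}, row $k$
changes sign, while the columns other than $j$ are unchanged because their $k$-th
entries vanish. Now every row with index outside $J$ has a positive entry, hence
is non-negative. The lemma follows by induction on the distance from $w$ to $s$.
\end{proof}

\begin{theorem}\label{thm:reading}
For cluster monomials $u,u'$, the product $uu'$ is a cluster monomial if and only
if $g_{k;u}^t\,g_{k;u'}^t\ge0$ for all $t$ and $k$.
\end{theorem}

\begin{proof}
Assume the inequalities. Let $u=\bx_w^{\bc}$, let $u'$ be a monomial in $\bx_s$,
and apply Lemma \ref{lem:gpair} with $J=\{i\mid c_i>0\}$. Then $u=\bx_t^{\bc}$,
so $\bg_u^t=\bc$. The entries of $\bh=\bg_{u'}^t$ are non-negative outside $J$ by
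the lemma, and inside $J$ by assumption. Thus $\bx_t^{\bh}$ is a cluster monomial
with the same $g$-vector as $u'$. Hence $u'=\bx_t^{\bh}$ and
$uu'=\bx_t^{\bc+\bh}$.

Conversely, let $uu'$ be a monomial in $\bx_s$. Then $u$ and $u'$ are
subtraction-free units of $\ZZ[\bx_s^{\pm1}]$, hence Laurent monomials. A
negative exponent of $x_{k;s}$ would contradict the Laurent phenomenon at
$\mu_k(s)$. So both are monomials in $\bx_s$, and the inequalities follow from
the sign property of the rows of $G_s^t$.
\end{proof}

\section{Monoidal categorification and pole orders}\label{sec:pole}

\subsection{$R$-matrices and the $\Lambda$-invariant}
Let $\mathfrak g$ be of any affine type, let $\mathbf k$ be an algebraic closure
of $\mathbb Q(q)$, and let $\mathscr C$ be the rigid monoidal category of
finite-dimensional $U_q'(\mathfrak g)$-modules of type $\mathbf 1$. We use the
following standard facts from \cite[\S\S2--3]{KKKO15} and
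\cite[\S\S2--3]{KKOP20}.

\begin{itemize}
\item[(R1)] For $X,Y\in\mathscr C$, the universal $R$-matrix $R_{X,Y}$ is an
invertible intertwiner $X\otimes Y_z\to Y_z\otimes X$ with entries in
$\mathbf k(\!(z)\!)$, where $Y_z$ is the affinization of $Y$. It is natural in
$X$ and $Y$, and
\begin{align*}
R_{X\otimes X',Y}&=(R_{X,Y}\otimes\id)(\id\otimes R_{X',Y}),\\
R_{X,Y\otimes Y'}&=(\id\otimes R_{X,Y'})(R_{X,Y}\otimes\id).
\end{align*}
\item[(R2)] A simple module $M$ has a greatest weight for the dominance order of
the underlying finite root system, and its weight space is a line
$\mathbf kv_M$. For simple $M,N$ we have
$R_{M,N}(v_M\otimes v_N)=a_{M,N}\,v_N\otimes v_M$, and the \emph{normalized
$R$-matrix} $a_{M,N}^{-1}R_{M,N}$ is rational in $z$. Its pole order at $z=1$ is
denoted by $\fo(M,N)$.
\item[(R3)] The series $a_{M,N}$ lie in a group $\mathcal G$ with
$\mathbf k(z)^\times\subset\mathcal G\subset\mathbf k(\!(z)\!)^\times$. This
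group carries a homomorphism $\Deg\colon\mathcal G\to\ZZ$ equal to
$2\operatorname{ord}_{z=1}$ on $\mathbf k(z)^\times$. The integer
$\sN(M,N)\coloneqq-\Deg a_{M,N}$ satisfies $\sN(M,N)=-\sN(N,M)$.
\item[(R4)] Let $M$ be \emph{real}, meaning that $M\otimes M$ is simple. Then all
tensor powers of $M$ are simple, and $\fo(M,N)=0$ whenever $M\otimes N$ is
simple.
\end{itemize}

Let $X,Y$ be non-zero subquotients of tensor products of simple modules; only
such modules will appear as arguments of $\Lambda$. By (R1)--(R3) there is
$c\in\mathcal G$ such that $cR_{X,Y}$ is rational, and is regular and non-zero at
$z=1$. Its value at $z=1$ is a non-zero homomorphism
$\br_{X,Y}\colon X\otimes Y\to Y\otimes X$. Two choices of $c$ differ by a
rational function of order zero at $z=1$, so $\Lambda(X,Y)\coloneqq\Deg c$ is
well defined. For simple modules we may take $c=(z-1)^{\fo(M,N)}a_{M,N}^{-1}$,
whence
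\begin{equation}\label{eq:split}
\Lambda(M,N)=\sN(M,N)+2\fo(M,N).
\end{equation}

The next lemma is known \cite{KKKO15,KKOP20}. We include its short proof.

\begin{lemma}\label{lem:basic}
Let $N$ be simple. The following statements hold, as do their mirror images, in
which the order of the tensor factors and of the arguments of $\Lambda$ is
reversed.
\begin{itemize}
\item[(i)] If $f\colon X\otimes N\to N\otimes Y$ and
$f'\colon X'\otimes N\to N\otimes Y'$ are non-zero homomorphisms, then
$(f\otimes\id_{Y'})(\id_X\otimes f')\ne0$.
\item[(ii)] $\Lambda(X\otimes X',N)=\Lambda(X,N)+\Lambda(X',N)$.
\item[(iii)] If $Z\neq0$ is a subquotient of $X$, then
$\Lambda(Z,N)\le\Lambda(X,N)$. The inequality is strict exactly when $\br_{X,N}$
induces the zero map $Z\otimes N\to N\otimes Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $N'\subset N$ be the smallest subspace with
$\operatorname{Im}f'\subset N'\otimes Y'$. It is the image of the homomorphism to
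$N$ adjoint to $f'$, so it is a non-zero submodule and $N'=N$. If the composite
vanished, $f$ would kill $X\otimes N'$.

(ii) Apply (i) to $\br_{X,N}$ and $\br_{X',N}$, and use (R1).

(iii) By naturality, $cR_{X,N}$ induces $cR_{Z,N}$. If the latter vanishes to
order $e\ge0$ at $z=1$, then $\Lambda(Z,N)=\Lambda(X,N)-2e$.

The mirror images are proved in the same way.
\end{proof}

\subsection{The tropical exchange relation}
From now on $\cA$ has full rank, and $\cC\subset\mathscr C$ is a monoidal Serre
subcategory. We fix a \emph{monoidal categorification}, that is, a ring
isomorphism $\varphi\colon K_0(\cC)\to\cA$ under which every cluster monomial is
the class of a simple module. These simple modules are called \emph{reachable};
they are real. Write $\cM_t(\bc)$ and $M_{i;t}$ for the simple modules with
classes $\bx_t^{\bc}$ and $x_{i;t}$, and put $\supp_tX=\supp_t\varphi(X)$.

By (R3), (R4) and \eqref{eq:split}, the matrix
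\begin{equation}\label{eq:Lt}
\Lambda_t\coloneqq\bigl(\Lambda(M_{i;t},M_{j;t})\bigr)_{i,j}
=\bigl(\sN(M_{i;t},M_{j;t})\bigr)_{i,j}
\end{equation}
is skew-symmetric. One calls $\varphi$ a \emph{$\mathsf\Lambda$-monoidal
categorification} if
\begin{equation}\label{eq:comp}
\tB_t^T\Lambda_t=(2I_n\mid\mathbf 0)
\end{equation}
for some $t$. This condition forces full rank.

\begin{lemma}[{\emph{cf.}\ \cite[Proposition 2.2]{HL10}}]\label{lem:clear}
Let $0\ne X\in\cC$, and let all entries of $\bc\in\ZZ_{\ge0}^m$ be large. Then
the composition factors of $\cM_t(\bc)\otimes X$ are the modules $\cM_t(\bc+\bp)$
with $\bp\in\supp_tX$. The Laurent coefficients of $\varphi(X)$ are non-negative,
and $\supp_tZ\subset\supp_tX$ for every non-zero subquotient $Z$ of $X$.
\end{lemma}

\begin{proof}
The element $\bx_t^{\bc}\varphi(X)$ is a polynomial in $\bx_t$, and its monomials
are classes of distinct simple modules. So its coefficients are the composition
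multiplicities of $\cM_t(\bc)\otimes X$. All assertions follow.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:key}
Let $M,M',N\in\cC$ be simple, and let $Z$ run over the composition factors of
$M\otimes M'$. Then
\begin{equation}\label{eq:key}
\max_Z\Lambda(Z,N)\le\Lambda(M,N)+\Lambda(M',N).
\end{equation}
Equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $N$ is real;
\item[(b)] $M=M_{k;t}$ and $M'=M_{k;t'}$, where $t'=\mu_k(t)$.
\end{itemize}
If $N$ is real, then also $\max_Z\Lambda(N,Z)=\Lambda(N,M)+\Lambda(N,M')$.
\end{proposition}

\begin{proof}
Put $X=M\otimes M'$ and choose a composition series
$0=X_0\subset\dots\subset X_\ell=X$. Lemma \ref{lem:basic}(ii) and (iii) give
\eqref{eq:key}. Suppose that the inequality is strict. Then the non-zero map
$\br_{X,N}$ is strictly triangular:
\begin{equation}\label{eq:tri}
\br_{X,N}(X_j\otimes N)\subset N\otimes X_{j-1}\qquad(j\in[1,\ell]).
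\end{equation}

(a) By \eqref{eq:tri}, applying $\br_{X,N}$ successively $\ell$ times gives the
zero map $X\otimes N^{\otimes\ell}\to N^{\otimes\ell}\otimes X$. By (R1), this
map is the value at $z=1$ of $c^\ell R_{X,N^{\otimes\ell}}$, where $c$ is the
factor defining $\br_{X,N}$. Hence
$\Lambda(X,N^{\otimes\ell})<\ell\,\Lambda(X,N)$. But $N^{\otimes\ell}$, $M$ and
$M'$ are simple, so Lemma \ref{lem:basic}(ii) and its mirror image give
\[
\Lambda(X,N^{\otimes\ell})
=\Lambda(M,N^{\otimes\ell})+\Lambda(M',N^{\otimes\ell})
=\ell\,\Lambda(X,N),
\]
a contradiction. The mirror image of this argument proves the last assertion.

(b) By \eqref{eq:seed} we have $\ell=2$, $X_1\cong\cM_t(\bp)$ and
$X/X_1\cong\cM_t(\bp')$, where $\bp-\bp'=\pm\bb\ne0$. By \eqref{eq:tri},
$\br_{X,N}$ induces a non-zero homomorphism
$\cM_t(\bp')\otimes N\to N\otimes\cM_t(\bp)$. Iterating it and using Lemma
\ref{lem:basic}(i), we get a non-zero homomorphism
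\[
\cM_t(s\bp')\otimes N\longrightarrow N\otimes\cM_t(s\bp)
\]
for every $s\ge1$. Its image is a subquotient of both sides. By Lemma
\ref{lem:clear}, the sets $s\bp'+\supp_tN$ and $s\bp+\supp_tN$ therefore meet.
This is impossible for large $s$, because $\supp_tN$ is finite.
\end{proof}

Case (b) also recovers the known fact that \eqref{eq:comp} propagates;
\emph{cf.}\ \cite[Proposition 5.13]{Cao23}.

\begin{corollary}\label{cor:comp}
If \eqref{eq:comp} holds at one vertex, then it holds at all vertices.
\end{corollary}

\begin{proof}
Assume it at $t$, and let $t'=\mu_k(t)$. For $j\ne k$ we have
$\bb^T\Lambda_t\be_j=0$, so Proposition \ref{prop:key}(b) with $N=M_{j;t}$ gives
$\Lambda(M_{k;t'},M_{j;t})=(-\be_k+[-\bb]_+)^T\Lambda_t\be_j$. Thus
$\Lambda_{t'}=E^T\Lambda_tE$ and
$\tB_{t'}^T\Lambda_{t'}=2(D^T\mid\mathbf 0)E$. Since
$2B_t=\tB_t^T\Lambda_t\tB_t$ is skew-symmetric, $(D^T\mid\mathbf 0)$ consists of
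the first $n$ rows of $E$. Now use $E^2=I_m$.
\end{proof}

Fix a vertex $w$. For simple $N\in\cC$, put
$\bl_N\coloneqq(\Lambda(M_{i;w},N))_{i}\in\ZZ^m$.

\begin{proposition}\label{prop:trop}
For simple $M,N\in\cC$ we have $\Lambda(M,N)\ge\varphi(M)[\bl_N]_w$. Equality
holds if $N$ is real or $M$ is reachable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(ii), $\Lambda(\cM_w(\bc),N)=\bl_N^T\bc$. So for large
$\bc$, Lemma \ref{lem:clear} turns \eqref{eq:key} for $\cM_w(\bc)\otimes M$ into
\[
\max_{\bp\in\supp_wM}\bl_N^T(\bc+\bp)\le\bl_N^T\bc+\Lambda(M,N).
\]
This is the asserted inequality, and it is an equality if $N$ is real.

Now compare the functions $\Lambda(-,N)$ and $\varphi(-)[\bl_N]_w$ on reachable
modules. They agree on each $M_{i;w}$, and both are additive on monomials in one
cluster. Both satisfy the tropical exchange relation
\[
\delta(M_{k;t})+\delta(M_{k;t'})
=\max\bigl\{\delta(\cM_t([\bb]_+)),\ \delta(\cM_t([-\bb]_+))\bigr\}
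\qquad(t'=\mu_k(t)),
\]
the first by Proposition \ref{prop:key}(b), the second by \eqref{eq:seed} and the
positivity in Lemma \ref{lem:clear}. By induction along $\TT_n$, they agree on
all reachable modules.
\end{proof}

\subsection{Pole orders and the partial $F$-invariant}
If $\varphi(L)$ is pointed at $w$, write $\bg_L^w$ and $F_L^w$ for its extended
$g$-vector and $F$-polynomial. Good elements are pointed and reachable modules
are real, so the following statement contains Theorem \ref{intro:pole}.

\begin{theorem}\label{thm:pole}
Let $\varphi$ be a $\mathsf\Lambda$-monoidal categorification. Let $M,N\in\cC$ be
simple modules whose classes are pointed at $w$, and suppose that
$\fo(M_{i;w},M)=\fo(M_{i;w},N)=0$ for all $i\in[1,m]$. Then:
\begin{itemize}
\item[(i)] $\sN(M,N)=(\bg_M^w)^T\Lambda_w\,\bg_N^w$;
\item[(ii)] $\fo(M,N)\ge F_M^w[(\bg_N^w)^\circ]$, with equality if $M$ is
reachable or $N$ is real.
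\end{itemize}
\end{theorem}

\begin{proof}
We drop the index $w$, except from $\Lambda_w$. Let $L\in\{M,N\}$, and take $\bc$
large. Apply the last assertion of Proposition \ref{prop:key} to the real module
$M_i$ and the product $\cM(\bc)\otimes L$. By Lemma \ref{lem:clear}, it gives
\[
\Lambda(M_i,L)=\max_{\bp\in\supp L}(\Lambda_w\bp)_i .
\]
Here $\bp=\bg_L+\tB\bv$ with $\bv\in\ZZ_{\ge0}^n$, and
$\Lambda_w\tB\bv=-\binom{2\bv}{\mathbf 0}$ by Corollary \ref{cor:comp}. So the
maximum is attained at $\bv=0$. Together with \eqref{eq:split} and the hypothesis
on $\fo$, this yields
\begin{equation}\label{eq:lambda}
\bigl(\sN(M_i,L)\bigr)_i=\bl_L=\Lambda_w\bg_L\qquad(L=M,N).
\end{equation}

(i) Let $P,P'$ be simple. In a composition series of $P\otimes P'$, consider the
first term containing $v_P\otimes v_{P'}$, and let $Z$ be its quotient by the
preceding term. The image of this vector in $Z$ is non-zero and of greatest
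weight, so we may take it as $v_Z$. By (R1), $a_{Z,Y}=a_{P,Y}\,a_{P',Y}$, and
hence
\[
\sN(Z,Y)=\sN(P,Y)+\sN(P',Y)\qquad\text{for every simple }Y.
\]
Applied to products of the $M_i$, this shows that $\sN(\cM(\bc),Y)$ is linear in
$\bc$. Applied to $\cM(\bc)\otimes M$, for which $Z\cong\cM(\bc+\bp)$ with some
$\bp\in\supp M$, it then gives
\[
\sN(M,Y)=\sum_ip_i\,\sN(M_i,Y)\qquad\text{for every simple }Y.
\]
Taking $Y=M_j$ for all $j$, and using \eqref{eq:Lt}, \eqref{eq:lambda} and
skew-symmetry, we find $\bg_M^T\Lambda_w=\bp^T\Lambda_w$. Taking $Y=N$, we
conclude that $\sN(M,N)=\bp^T\Lambda_w\bg_N=\bg_M^T\Lambda_w\bg_N$.

(ii) By \eqref{eq:lambda} and \eqref{eq:comp}, we have
$\tB^T\bl_N=2\bg_N^\circ$. So \eqref{eq:support} and (i) give
\[
\varphi(M)[\bl_N]_w=\bg_M^T\Lambda_w\bg_N+2F_M[\bg_N^\circ]
=\sN(M,N)+2F_M[\bg_N^\circ].
\]
Since $\Lambda(M,N)=\sN(M,N)+2\fo(M,N)$, Proposition \ref{prop:trop} finishes the
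proof.
\end{proof}

\begin{remark}
For the categories $\cC_{[a,b]}$ of \cite[\S5.5]{CFM26}, pointedness at the
standard seed is visible from the truncated $q$-character. With Theorem
\ref{thm:pole}, the $q$-character formula for pole orders
\cite[Theorem 1.6]{CFM26} therefore no longer requires one to show that all
simple classes are good \cite[Proposition 5.27]{CFM26}.
\end{remark}

\begin{thebibliography}{GHKK18}

\bibitem[BFZ05]{BFZ05}
A.~Berenstein, S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras III: Upper bounds and double Bruhat cells},
Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[Cao21]{Cao21}
P.~Cao, \emph{$\mathcal G$-systems}, Adv. Math. \textbf{377} (2021);
arXiv:1902.09218.

\bibitem[Cao23]{Cao23}
P.~Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[CFM26]{CFM26}
P.~Cao, R.~Fujita and K.~Murakami,
\emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

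\bibitem[CL20]{CL20}
P.~Cao and F.~Li,
\emph{The enough $g$-pairs property and denominator vectors of cluster algebras},
Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[FL26]{FL26}
J.~Fei and T.~Liu,
\emph{Common crystal lattices and upper global bases for quantum cluster
algebras}, arXiv:2611.38705.

\bibitem[FZ02]{FZ02}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ07]{FZ07}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients},
Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GHKK18]{GHKK18}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich,
\emph{Canonical bases for cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[HL10]{HL10}
D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras},
Duke Math. J. \textbf{154} (2010), 265--341.

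\bibitem[KK19]{KK19}
M.~Kashiwara and M.~Kim,
\emph{Laurent phenomenon and simple modules of quiver Hecke algebras},
Compos. Math. \textbf{155} (2019), 2263--2295.

\bibitem[KKKO15]{KKKO15}
S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh,
\emph{Simplicity of heads and socles of tensor products},
Compos. Math. \textbf{151} (2015), 377--396.

\bibitem[KKOP20]{KKOP20}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Monoidal categorification and quantum affine algebras},
Compos. Math. \textbf{156} (2020), 1039--1077.

\bibitem[Rea14]{Rea14}
N.~Reading, \emph{Universal geometric cluster algebras},
Math. Z. \textbf{277} (2014), 499--547.

\bibitem[Sak26]{Sak26}
H.~Sakamoto,
\emph{Monoidal analog of cluster-tilting theory and monoidal reachability of
acyclic cluster algebras}, arXiv:2611.34918.

\end{thebibliography}
\end{document}
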